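\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\def\Z{{\mathbb{Z}}}
\def\R{{\mathbb{R}}}
\def\T{{\mathbb{T}}}
\def\cU{{\mathcal{U}}}
\def\cS{{\mathcal{S}}}
\def\cE{{\mathcal{E}}}
\def\cT{{\mathcal{T}}}
\def\cl{{\mathrm{cl}}}
\def\rk{{\mathrm{rk}}}
\def\het{{\mathrm{ht}}}
\def\lh{{\mathrm{lh}}}

\begin{document}

\title{Solvable Polish Groups and Their Tameness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Polish group is tame if all of its orbit equivalence relations are Borel. Ding and Gao proved that $\Z^\omega$ and the groups $(\Z(p)^{<\omega})^\omega$ are the only obstructions to tameness for non-archimedean abelian Polish groups. We prove the same for all solvable non-archimedean Polish groups, and more generally for all solvable isometry groups of locally compact separable metric spaces. The proof reduces the tameness of an arbitrary solvable Polish group to a condition on its abelian subquotients. Neither hypothesis can be dropped: among abelian Polish groups, and also among inverse limits of countable solvable groups, no list of fewer than continuum many obstructions suffices. We also answer three questions of Ding and Gao.
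\end{abstract}

\maketitle \thispagestyle{empty}

\section{Introduction}

Call a Polish group $G$ {\em tame} if every Borel action of $G$ on a Polish space has a Borel orbit equivalence relation. A {\em subquotient} of $G$ is a group $H/L$, where $H$ is a closed subgroup of $G$ and $L$ is a closed normal subgroup of $H$, and $G$ {\em involves} the Polish groups isomorphic to its subquotients. Locally compact groups are tame, and tameness passes to subquotients. Solecki \cite{So1} determined which products of countable discrete abelian groups are tame. In particular $\Z^\omega$ and $(\Z(p)^{<\omega})^\omega$ are not, where $p$ is a prime and $\Z(p)^{<\omega}=\bigoplus_\omega\Z(p)$ is discrete. Ding and Gao \cite{DG} proved that a non-archimedean abelian Polish group $B$ is tame exactly when it involves none of these groups, and exactly when it satisfies the following condition.
\begin{enumerate}
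\item[$(*)$] $B$ has a nbhd base at $0$ consisting of open subgroups $B_0\geq B_1\geq\cdots$ such that $B_k/B_{k+1}$ is torsion for almost all $k$ and, for each prime $p$, has finitely many elements of order $p$ for almost all $k$.
\end{enumerate}
Here ``almost all'' means ``all but finitely many''. Malicki \cite{Ma} independently obtained a structural characterization of this kind. Allison and Shani \cite{AS} later found the optimal bound on the potential Borel complexity of actions of tame abelian product groups.

Outside this class the results we know of are partial. Solecki gave a sufficient condition for the tameness of nonabelian products in terms of $p$-compactness \cite{So1}, and proved that infinite dimensional separable Banach spaces are not tame \cite{So3}. Hjorth, in work that we know from its description in \cite[Sections 4 and 5]{DG}, showed by a metabelian example that $p$-compactness is not preserved by extensions, and found tame nonabelian groups whose actions have arbitrarily high Borel complexity.

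Our main theorem weakens both hypotheses of the Ding--Gao theorem. The isometry groups of locally compact separable metric spaces include all non-archimedean and all locally compact Polish groups, and they are closed under countable products and closed subgroups \cite{GK}.

\begin{theorem}\label{main1}
Let $G$ be a solvable Polish group that is non-archimedean or, more generally, is the isometry group of a locally compact separable metric space. Then the following are equivalent:
\begin{enumerate}
\item[\rm (i)] $G$ is tame;
\item[\rm (ii)] every abelian subquotient $A$ of $G$ has a compact subgroup $C$ such that $A/C\cong\R^d\times B$, where $d\in\omega$ and $B$ satisfies $(*)$;
\item[\rm (iii)] $G$ involves neither $\Z^\omega$ nor $(\Z(p)^{<\omega})^\omega$ for any prime $p$.
\end{enumerate}
\end{theorem}

It would not be enough in (ii) to inspect the factors of the derived series, since an extension of a tame abelian group by a compact abelian group need not be tame (see Section~\ref{sec:char}). It is enough for non-archimedean groups that are TSI, i.e., that have a compatible two-sided invariant metric. For these we get a direct analog of $(*)$. A {\em section} of a discrete group is a quotient of a subgroup.

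\begin{theorem}\label{main2}
Let $G$ be a solvable Polish group with a nbhd base at $1$ consisting of open normal subgroups $G_0\geq G_1\geq\cdots$. Let $G=N_0\geq\dots\geq N_r=\{1\}$ be closed normal subgroups with abelian factors $N_i/N_{i+1}$. Then the following are equivalent:
\begin{enumerate}
\item[\rm (i)] $G$ is tame;
\item[\rm (ii)] for each prime $p$, for almost all $k$, $G_k/G_{k+1}$ has no section isomorphic to $\Z$ or $\Z(p)^{<\omega}$;
\item[\rm (iii)] each $N_i/N_{i+1}$ is tame.
\end{enumerate}
\end{theorem}

Both theorems come from a result with no topological hypothesis. In Section~\ref{sec:height} we attach to each abelian Polish group $A$ an ordinal $\het(A)\leq\omega_1$, its {\em height}. It counts the steps that a natural refinement procedure needs to turn a coarser group topology on $A$ into a quotient topology.

\begin{theorem}\label{main3}
A solvable Polish group is tame if and only if the heights of its abelian subquotients have a countable upper bound.
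\end{theorem}

One would most like to have the equivalence of (i) and (iii) in Theorem~\ref{main1} for all abelian Polish groups, or for all non-archimedean Polish groups, perhaps with a longer list of obstructions. We show that both statements are false.

\begin{theorem}\label{main4}
\begin{enumerate}
\item[\rm (a)] There are $2^{\aleph_0}$ non-tame abelian Polish groups such that none of them involves $\Z(p)$ for any prime $p$, and only the trivial group is involved in two of them.
\item[\rm (b)] There are $2^{\aleph_0}$ non-tame Polish groups, each an inverse limit of countable discrete solvable groups, such that none of them involves $\Z$ or $\Z(p)^{<\omega}$ for any prime $p$, and only finite groups are involved in two of them.
\end{enumerate}
Hence in neither class can tameness be characterized by forbidding fewer than $2^{\aleph_0}$ subquotients.
\end{theorem}

The groups in (b) also answer a question about TSI groups raised in \cite[Section 8]{DG}.

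Section~\ref{sec:back} collects the results that we quote. In Section~\ref{sec:sys} we develop a substitute for Solecki's group trees that is available in every Polish group. In Section~\ref{sec:height} we show that the abelian groups in Theorem~\ref{main1} (ii) have height at most $4$. Theorems~\ref{main1}--\ref{main3} are proved in Section~\ref{sec:char}, and Theorem~\ref{main4} in Section~\ref{sec:ex}. In Section~\ref{sec:rem} we answer Questions 8.1 and 8.2 of \cite{DG} and state what remains open.

\section{Background}\label{sec:back}

\subsection{Tameness and stabilizers}
A {\em Polish $G$-space} is a Polish space $X$ with a continuous action of $G$. The stabilizer of $x\in X$ is denoted $G_x$. By \cite[Theorem 5.2.1]{BK}, tameness can be tested on Polish $G$-spaces.

\begin{theorem}[Becker--Kechris {\cite[Theorem 7.1.2]{BK}}]\label{BK}
The orbit equivalence relation of a Polish $G$-space $X$ is Borel if and only if $\{x\in X: G_x\cap U\neq\emptyset\}$ is Borel for every open $U\subseteq G$.
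\end{theorem}

Subquotients of tame groups are tame \cite[Section 2.2]{DG}. We also use the standard facts that Polish groups are complete in their two-sided uniformities, and that the sets of wellorderings of $\omega$ and of wellfounded trees on $\omega$ are not analytic \cite{Ke}. Numbered references to \cite{DG} follow its arXiv version.

\subsection{Non-archimedean abelian groups}
A Polish group is {\em non-archimedean} if its open subgroups form a nbhd base at the identity.

\begin{theorem}[Ding--Gao {\cite[Theorem 4.8]{DG}}]\label{DG}
For a non-archimedean abelian Polish group $B$ the following are equivalent: $B$ is tame; $B$ satisfies $(*)$; every decreasing sequence of open subgroups forming a nbhd base at $0$ witnesses $(*)$; $B$ involves neither $\Z^\omega$ nor any $(\Z(p)^{<\omega})^\omega$.
\end{theorem}

Write $\Gamma_p$ for the $p$-component of an abelian group $\Gamma$. For countable abelian $\Gamma$ the following are equivalent \cite[Proposition 4.1 and Lemma 4.3]{DG}:
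\begin{itemize}
\item $\Gamma$ is torsion and has finitely many elements of order $p$;
\item $\Gamma$ is torsion and $\Gamma_p$ has no infinite strictly decreasing chain of subgroups;
\item $\Gamma$ has no section isomorphic to $\Z$ or $\Z(p)^{<\omega}$.
\end{itemize}
For abelian groups each of these expresses Solecki's {\em $p$-compactness}.

\subsection{Isometry groups and pro-Lie groups}
This subsection is not needed for non-archimedean groups, whose subquotients are again non-archimedean. An abelian Polish group is {\em pro-Lie} if every nbhd of $0$ contains a closed subgroup whose quotient is a Lie group. Countable discrete groups count as Lie groups.

\begin{theorem}[Hofmann--Morris {\cite[Theorem 5.20]{HM}}]\label{HM}
An abelian pro-Lie Polish group is isomorphic to $\R^d\times D$, where $d\leq\omega$, the identity component $C$ of $D$ is compact, and $D/C$ is non-archimedean.
\end{theorem}

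\begin{lemma}\label{prolie}
If $G$ is the isometry group of a locally compact separable metric space, then every abelian subquotient $A=H/L$ of $G$ is pro-Lie.
\end{lemma}

\begin{proof}
By \cite[Theorem 6.3]{GK}, $H$ is again such an isometry group. By a theorem of Kwiatkowska and Solecki \cite{KS}, every nbhd of the identity in such a group contains a closed subgroup $H_1$ for which the space $H/H_1$ is locally compact. Let $A_1$ be the closure of the image of $H_1$ in $A$. Then $A/A_1$ is a continuous open image of $H/H_1$, so it is locally compact. The subgroup $A_1$ can be made arbitrarily small, and a locally compact abelian group has arbitrarily small compact subgroups with Lie quotient.
\end{proof}

\section{Systems of open sets and their ranks}\label{sec:sys}

In this section $G$ is any Polish group. The letters $W$ and $O$ denote open nbhds of the identity. Fix a countable base $\cU$ of nonempty open subsets of $G$ that is closed under $U\mapsto U^{-1}$ and $(U,V)\mapsto UV$. A set $U$ is {\em left $W$-small} if $U^{-1}U\subseteq W$, and {\em right $W$-small} if $UU^{-1}\subseteq W$. Suppose $W$ is symmetric, $V$ is left $W$-small and $v\in V$. Since $V\subseteq vW$,
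\begin{equation}\label{small}
U\mbox{ is left $vWv^{-1}$-small}\ \Longrightarrow\ UV\mbox{ is left $W^3$-small}.
\end{equation}

A {\em system} is a family $\cS\subseteq\cU$ that contains all members of $\cU$ containing $1$, is closed upward in $\cU$, and is closed under inverses and products. Its {\em core}
$$[\cS]=\{g\in G: \mbox{every $U\in\cU$ with $g\in U$ belongs to $\cS$}\}$$
is a closed subgroup of $G$. Its {\em derivative} $\cS'$ consists of those $U\in\cU$ such that for every $W$ there are $V_1,V_2\in\cS$ and $O$ with
$$V_1\mbox{ left $W$-small},\quad V_1O\subseteq U,\quad V_2\mbox{ right $W$-small},\quad OV_2\subseteq U.$$
Systems play the part of the group trees of \cite{So1,DG}. For a related rank analysis of general Polish group actions, due to Hjorth, see \cite{Dr}.

\begin{lemma}\label{derivative}
If $\cS$ is a system, then $\cS'$ is a system, $\cS'\subseteq\cS$, and $[\cS']=[\cS]$.
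\end{lemma}

\begin{proof}
It is immediate that $\cS'$ is contained in $\cS$, is closed upward, and is closed under inverses. If $g\in U\cap[\cS]$, then small basic nbhds of $g$ witness that $U\in\cS'$. This gives $[\cS']=[\cS]\ni 1$.

Let $U_1,U_2\in\cS'$ and let $W$ be symmetric. Choose a left $W$-small $V_2\in\cS$ and $O$ with $V_2O\subseteq U_2$, and pick $v\in V_2$. Then choose a left $vWv^{-1}$-small $V_1\in\cS$ with $V_1\subseteq U_1$. The set $V_1V_2\in\cS$ is left $W^3$-small by \eqref{small}, and $V_1V_2O\subseteq U_1U_2$. The right-handed requirement is symmetric. So $U_1U_2\in\cS'$.
\end{proof}

Define $\cS^{(\alpha)}$ by iterating the derivative and taking intersections at limits. These are systems with the same core as $\cS$. The {\em rank} $\rk(\cS)$ is the least $\alpha$ with $\cS^{(\alpha)}=\cS^{(\alpha+1)}$; it is countable. The systems form a closed subset of $2^{\cU}$. In the definition of $\cS'$ we may take $W,O\in\cU$, so for $\alpha<\omega_1$ the map $\cS\mapsto\cS^{(\alpha)}$ and the condition $\rk(\cS)>\alpha$ are Borel.

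\begin{lemma}\label{descent}
Let $\cS$ and $\cS_n$, $n\in\omega$, be systems with $\cS_n\subseteq\cS_{n+1}'$ and $\cS_n\subseteq \cS$ for all $n$. Then every member of $\cS_0$ meets $[\cS]$.
\end{lemma}

\begin{proof}
Let $(W_n)$ be a decreasing nbhd base at $1$ and let $U_0\in\cS_0$. Choose $U_{n+1}\in\cS_{n+1}$ with $\overline{U_{n+1}}\subseteq U_n$, so that $U_{n+1}$ is left $W_n$-small for even $n$ and right $W_n$-small for odd $n$. By completeness in the two-sided uniformity there is $g\in\bigcap_nU_n$. Every nbhd of $g$ contains some $U_n$, and $U_n\in\cS$. Hence $g\in[\cS]$.
\end{proof}

Applying this to a constant sequence, we get
\begin{equation}\label{stable}
\rk(\cS)\leq\alpha\iff\mbox{every member of $\cS^{(\alpha)}$ meets $[\cS]$}.
\end{equation}

For a point $x$ of a Polish $G$-space let
$$\cS_x=\{U\in\cU: x\in\overline{U\cdot x}\cap\overline{U^{-1}\cdot x}\}.$$
This is a system, because $x\in\overline{V\cdot x}$ implies $\overline{U\cdot x}\subseteq\overline{UV\cdot x}$. By continuity of the action $[\cS_x]=G_x$. The map $x\mapsto\cS_x$ is Borel, since $U\cdot x$ has the same closure as $D\cdot x$ for a fixed countable dense $D\subseteq U$.

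The next lemma is the main tool. It finds a system of large rank that lives on a single stabilizer and already contains a prescribed tame part of that stabilizer in its core. The proof uses the familiar device of running a hierarchy along an illfounded order.

\begin{lemma}\label{overspill}
Let $X$ be a Polish $G$-space with $\sup_x\rk(\cS_x)=\omega_1$. Let $N$ be a tame closed subgroup of $G$, and let $\alpha<\omega_1$. Then there are $x\in X$ and a system $\cE$ such that $\rk(\cE)>\alpha$, $G_x\cap N\subseteq[\cE]$, and every member of $\cE$ meets $G_x$.
\end{lemma}

\begin{proof}
Let $P$ be the set of linear orders $\prec$ of $\omega$ for which there exist $x\in X$ and systems $\cE$ and $\cT_i$, $i\in\omega$, such that
\begin{enumerate}
\item[(a)] $\rk(\cE)>\alpha$;
\item[(b)] every $U\in\cU$ that meets $G_x\cap N$ belongs to $\cE$;
\item[(c)] $\cE\subseteq\cT_i\subseteq\cS_x$ for all $i$, and $\cT_j\subseteq\cT_i'$ whenever $i\prec j$.
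\end{enumerate}
Condition (b) is Borel by Theorem~\ref{BK} applied to the action of the tame group $N$ on $X$. Conditions (a) and (c) are Borel as well, so $P$ is analytic.

Every wellordering $\prec$ of $\omega$ is in $P$. Indeed, if it has type $\beta$, take $x$ with $\rk(\cS_x)>\beta+\alpha$, and put $\cE=\cS_x^{(\beta)}$ and $\cT_i=\cS_x^{(\beta_i)}$, where $\beta_i$ is the position of $i$ in $\prec$. Since the set of wellorderings is not analytic, $P$ contains an order with a descending sequence $i_0\succ i_1\succ\cdots$. Take witnesses for this order. Lemma~\ref{descent}, applied to $\cS_x$ and the $\cT_{i_n}$, shows that every member of $\cE\subseteq\cT_{i_0}$ meets $G_x$.
\end{proof}

\begin{proposition}\label{bounded}
$G$ is tame if and only if $\sup_{x\in X}\rk(\cS_x)<\omega_1$ for every Polish $G$-space $X$.
\end{proposition}

\begin{proof}
If $\beta<\omega_1$ bounds the ranks, then by \eqref{stable} a set $U\in\cU$ meets $G_x$ exactly when $U\in\cS_x^{(\beta)}$. This is a Borel condition on $x$, and Theorem~\ref{BK} applies. Suppose $G$ is tame and the ranks are unbounded. Lemma~\ref{overspill} with $N=G$ and $\alpha=0$ gives a system of positive rank all of whose members meet its core. This contradicts \eqref{stable}.
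\end{proof}

\section{Heights of abelian groups}\label{sec:height}

Let $A$ be an abelian Polish group, written additively. Topological terms without qualification refer to its Polish topology. A {\em weak topology} on $A$ is a coarser first countable group topology $\tau$, not necessarily Hausdorff. Its {\em kernel} $K_\tau=\cl_\tau\{0\}$ is a closed subgroup of $A$. A sequence is {\em $\tau$-null} if it tends to $0$ in $\tau$.

The sets $\cl_\tau(W)$, where $W$ is a nbhd of $0$, form a base at $0$ for a weak topology $\tau'$. Since the $\tau$-closed $\tau$-nbhds of $0$ form a base for $\tau$ at $0$, we have $\tau\subseteq\tau'$. Since $K_\tau\subseteq\cl_\tau(W)$, we then have $K_{\tau'}=K_\tau$. Iterating, and taking suprema at limits, we obtain increasing weak topologies $\tau^{(\alpha)}$, $\alpha<\omega_1$, all with kernel $K_\tau$. This procedure is modeled on the one used for Polishable subgroups in \cite{So2,FS}.

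We call $\tau$ {\em exact} if $W+K_\tau$ is a $\tau$-nbhd of $0$ for every nbhd $W$ of $0$. Equivalently, every $\tau$-null sequence tends to $0$ in the Polish group $A/K_\tau$. If $\tau^{(\alpha)}$ is exact, so are all later derivatives. The {\em height} $\het(A)$ is the least $\alpha<\omega_1$ such that $\tau^{(\alpha)}$ is exact for every weak topology $\tau$ on $A$. If there is no such $\alpha$, then $\het(A)=\omega_1$.

The first lemma is a variant of the rank computations for group trees in \cite[Section 5]{DG}.

\begin{lemma}\label{torsion}
Suppose $B=B_0\geq B_1\geq\cdots$ witnesses $(*)$ and every $B_n/B_{n+1}$ is torsion. Then $\het(B)\leq 3$.
\end{lemma}

\begin{proof}
Let $\tau$ be a weak topology with kernel $K$. The subgroups
$$S_n=\cl_\tau(B_n),\qquad T_n=\bigcap_m(S_m+B_n),\qquad R_n=\bigcap_m(T_m+B_n)$$
form decreasing bases at $0$ for $\tau^{(1)}$, $\tau^{(2)}$ and $\tau^{(3)}$ respectively. It suffices to show that $R_n\subseteq K+B_n$. All the groups $B/B_n$ are torsion, and a surjection between torsion abelian groups is surjective on $p$-components.

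Fix a prime $p$, and fix $k$ such that $B_l/B_{l+1}$ is $p$-compact for all $l\geq k$. We claim that for $l\geq k$ the natural map $(T_{l+1}/B_{l+1})_p\to(T_l/B_l)_p$ is onto. Given $u\in(T_l/B_l)_p$, let $F_m$ be the set of its preimages in $((S_m+B_{l+1})/B_{l+1})_p$. The $F_m$ are nonempty and decreasing, and they are cosets of subgroups of $(B_l/B_{l+1})_p$. So they are eventually constant, and any element of $\bigcap_mF_m$ is a preimage of $u$ in $(T_{l+1}/B_{l+1})_p$.

Now let $u\in(R_n/B_n)_p$ and $m=\max(n,k)$. As $R_n\subseteq T_m+B_n$, we can lift $u$ to $(T_m/B_m)_p$. By the claim we can then lift it successively to $(T_l/B_l)_p$ for all $l>m$. These nested cosets contain a common element $b$. Then $b\in\bigcap_lT_l=K$ and $u=b+B_n$. Since $R_n/B_n$ is the sum of its $p$-components, we are done.
\end{proof}

\begin{lemma}\label{vector}
If $d\in\omega$ and $B$ satisfies $(*)$, then $\het(\R^d\times B)\leq4$.
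\end{lemma}

\begin{proof}
Let $\tau$ be a weak topology on $A=\R^d\times B$ with kernel $K$. Let $V$ be the largest linear subspace of $\R^d$ contained in $K$. Then $\tau$ and its derivatives are the pullbacks of the induced topology on $A/V$ and its derivatives. So we may assume that $V=0$, and hence that $K\cap\R^d$ is discrete.

Choose $r>0$ such that the compact set $Y=\{(t,0):r\leq|t|\leq2r\}$ misses $K$. By compactness there is a symmetric $\tau$-nbhd $Q$ of $0$ such that $Q+Q+Q$ misses $Y$. Let $(B_n)$ witness $(*)$. After dropping finitely many terms we may assume that $B_0\subseteq Q$ and that all $B_n/B_{n+1}$ are torsion. Put $P=\{t:|t|<r\}\times B_0$. We claim that
\begin{equation}\label{null}
\mbox{if $(t_j,b_j)$ is a $\tau$-null sequence in $P$, then $t_j\to0$.}
\end{equation}
Otherwise we may assume $t_j\to t$ with $0<|t|\leq r$. Choose an integer $m$ with $(mt,0)\in Y$. For large $j$ we get the contradiction
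$$(mt,0)=m(t_j,b_j)-(0,mb_j)+(m(t-t_j),0)\in Q+Q+Q.$$

Let $\sigma$ be the restriction of $\tau$ to $B_0$. We show by induction on $i\in\omega$ that every $\tau^{(i)}$-null sequence in $B_0$ is $\sigma^{(i)}$-null. For the inductive step it suffices to check that
$$B_0\cap\cl_{\tau^{(i)}}\big(\{t:|t|<r\}\times B_n\big)\subseteq\cl_{\sigma^{(i)}}(B_n).$$
Suppose $(t_j,b_j)\to(0,b)$ in $\tau^{(i)}$, where $|t_j|<r$, $b_j\in B_n$ and $b\in B_0$. Applying \eqref{null} to $(t_j,b_j-b)$ gives $t_j\to0$. So $b_j-b$ is $\tau^{(i)}$-null, hence $\sigma^{(i)}$-null, as required.

Together with \eqref{null} and Lemma~\ref{torsion}, this shows that every $\tau^{(3)}$-null sequence in $P$ tends to $0$ in $A/K$. Now let $W$ be a symmetric nbhd of $0$ with $W+W\subseteq P$, and suppose $w_j\in W$ and $w_j\to a$ in $\tau^{(3)}$. The differences $w_j-w_l$ lie in $P$ and tend to $0$ in $\tau^{(3)}$ as $j,l\to\infty$. So $(w_j+K)$ is Cauchy in $A/K$. Its limit is $a+K$, because $\tau^{(3)}$ induces a coarser Hausdorff topology on $A/K$. Thus $\cl_{\tau^{(3)}}(W)\subseteq W+W+K$, and $\tau^{(4)}$ is exact.
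\end{proof}

\begin{proposition}\label{four}
Suppose $A$ has a compact subgroup $C$ with $A/C\cong\R^d\times B$, where $d\in\omega$ and $B$ satisfies $(*)$. Then $\het(A)\leq4$.
\end{proposition}

\begin{proof}
Let $\tau$ be a weak topology on $A$ with kernel $K$, let $q:A\to A/C$ be the quotient map, and let $\sigma$ be the quotient of $\tau$. Since $C$ is compact, $\cl_\tau(C)=C+K$, and so $K_\sigma=q[K]$. By induction on $i\in\omega$, the map $q$ is continuous from $\tau^{(i)}$ to $\sigma^{(i)}$, because continuity at stage $i$ gives $q[\cl_{\tau^{(i)}}(W)]\subseteq\cl_{\sigma^{(i)}}(q[W])$.

Let $(a_j)$ be $\tau^{(4)}$-null. By Lemma~\ref{vector}, $\sigma^{(4)}$ is exact, so we can write $a_j=k_j+c_j+w_j$ with $k_j\in K$, $c_j\in C$ and $w_j\to0$. Then $(c_j)$ is $\tau$-null, so all its cluster points in the compact group $C$ belong to $K$. Hence $c_j$, and with it $a_j$, tends to $0$ in $A/K$.
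\end{proof}

\section{Characterizing tameness}\label{sec:char}

We first prove the two halves of Theorem~\ref{main3}.

\begin{proposition}\label{extension}
Let $N$ be a tame closed normal subgroup of a Polish group $G$, with $G/N$ abelian. Suppose $\alpha<\omega_1$ and every abelian subquotient of $G$ has height at most $\alpha$. Then $G$ is tame.
\end{proposition}

\begin{proof}
Suppose not. By Proposition~\ref{bounded} and Lemma~\ref{overspill} there are a closed subgroup $H$, namely a stabilizer, and a system $\cE$ such that
$$\rk(\cE)>1+\alpha+2,\qquad H\cap N\subseteq[\cE],$$
and every member of $\cE$ meets $H$. Put $L=H\cap N$ and $M=[\cE]$, so that $L\leq M\leq H$. The subquotient $A=H/L$ is abelian. Let $\pi:H\to A$ be the quotient map. We transfer $\cE$ to a weak topology on $A$.

For an open nbhd $Q$ of $0$ in $A$, let $P_Q$ be the set of $a\in A$ such that for every $W$ there are a left $W$-small $U\in\cE$ and $u\in U\cap H$ with $a-\pi(u)\in Q$. Taking $u=1$ shows that $Q\subseteq P_Q$. We also have $P_Q+P_Q\subseteq P_{Q+Q}$. To see this, let $a,b\in P_Q$ and let $W$ be symmetric. Choose witnesses $V,v$ for $b$ and $W$, and then witnesses $U,u$ for $a$ and $vWv^{-1}$. By \eqref{small}, $UV$ and $uv$ are witnesses for $a+b$ and $W^3$. Therefore the sets $P_Q\cap(-P_Q)$ form a base at $0$ for a weak topology $\tau$ on $A$.

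\medskip
{\sl Claim 1.} $K_\tau\subseteq\pi[M]$.

Let $h\in H$ with $\pi(h)\in K_\tau$, and let $h\in U_0\in\cU$. Choose a symmetric $W$ with $hW^3\subseteq U_0$, and put $Q=\pi[W\cap H]$. Since $\pi(h)\in P_Q$, there are a left $W$-small $U\in\cE$ and $u\in U\cap H$ with $\pi(u)\in\pi(h)+Q$. So $lu\in hW$ for some $l\in L$. Choose $V\in\cU$ with $l\in V\subseteq luWu^{-1}$. Then $V\in\cE$, because $L\subseteq[\cE]$. Hence $VU\in\cE$, and
$$VU\subseteq luWu^{-1}U\subseteq luW^2\subseteq hW^3\subseteq U_0.$$
Thus $U_0\in\cE$. As $U_0$ was arbitrary, $h\in M$.

\medskip
{\sl Claim 2.} For every $\beta<\omega_1$ and every $\tau^{(\beta)}$-nbhd $P$ of $0$ there is $W$ such that $\pi[U\cap H]\subseteq P$ for all left $W$-small $U\in\cE^{(1+\beta)}$.

We use induction on $\beta$. Let $\beta=0$ and $P=P_Q\cap(-P_Q)$. Choose $W$ with $\pi[W\cap H]\subseteq Q$. Let $U\in\cE'$ be left $W$-small and let $u\in U\cap H$. For any $W_1$, the set $U$ contains a left $W_1$-small $V\in\cE$. There is $v\in V\cap H$, and $\pi(u)-\pi(v)=\pi(v^{-1}u)\in Q$. So $\pi(u)\in P_Q$. Likewise $U^{-1}\in\cE'$ contains a left $W_1$-small $V\in\cE$. For $v\in V\cap H$ we have $v^{-1}\in U$, whence $-\pi(u)-\pi(v)=\pi(u^{-1}v^{-1})\in Q$. So $-\pi(u)\in P_Q$.

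To pass from $\beta$ to $\beta+1$, let $P=\cl_{\tau^{(\beta)}}(Q)$, and again choose $W$ with $\pi[W\cap H]\subseteq Q$. Let $U\in\cE^{(1+\beta+1)}$ be left $W$-small and let $u\in U\cap H$. Given a $\tau^{(\beta)}$-nbhd $P_1$ of $0$, the inductive hypothesis shows that $U$ contains some $V\in\cE^{(1+\beta)}$ with $\pi[V\cap H]\subseteq P_1$. For $v\in V\cap H$ we get $\pi(u)=\pi(v^{-1}u)+\pi(v)\in Q+P_1$. Since $P_1$ was arbitrary, $\pi(u)\in P$.

At a limit $\beta$, every $\tau^{(\beta)}$-nbhd of $0$ is a $\tau^{(\gamma)}$-nbhd of $0$ for some $\gamma<\beta$, and $\cE^{(1+\beta)}\subseteq\cE^{(1+\gamma)}$. This proves Claim 2.

\medskip
Now let $U\in\cE^{(1+\alpha+2)}$. Choose $V\in\cE^{(1+\alpha+1)}$ and a symmetric $O$ with $VO\subseteq U$. As $\het(A)\leq\alpha$, the set $\pi[O\cap H]+K_\tau$ is a $\tau^{(\alpha)}$-nbhd of $0$. The set $V$ contains members of $\cE^{(1+\alpha)}$ that are arbitrarily small on the left, and they all meet $H$. So by Claims 1 and 2 there is $v\in V\cap H$ with $\pi(v)\in\pi[O\cap H]+\pi[M]$. Since $L\leq M$, there is $o\in O$ with $vo\in M$. Thus $U$ meets $M$. By \eqref{stable}, $\rk(\cE)\leq1+\alpha+2$, a contradiction.
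\end{proof}

\begin{proposition}\label{converse}
If $G$ is a tame Polish group, then the heights of its abelian subquotients have a countable upper bound.
\end{proposition}

\begin{proof}
Fix a compatible left-invariant metric $d$ on $G$. Let $X$ be the compact metrizable space of $1$-Lipschitz functions $G\to[0,1]$ under pointwise convergence. It is a Polish $G$-space with the action $(g\cdot f)(y)=f(g^{-1}y)$. By Proposition~\ref{bounded} there is $\beta<\omega_1$ with $\rk(\cS_f)\leq\beta$ for all $f\in X$. Let $A=H/L$ be an abelian subquotient with quotient map $\pi$, and let $\tau$ be a weak topology on $A$. We show that $\tau^{(\beta+1)}$ is exact.

The topology $\tau$ is given by an invariant pseudometric. Let $\rho(a)$ be the distance from $a$ to $0$ in it, and define $f\in X$ by
$$f(y)=\min\Big\{1,\ \inf_{h\in H}\big(d(y,h)+\rho(\pi(h))\big)\Big\}.$$
The zero set of $f$ is $\pi^{-1}[K_\tau]$, so $G_f\subseteq\pi^{-1}[K_\tau]$. For $h\in H$ we have $|h\cdot f-f|\leq\rho(\pi(h))$ everywhere.

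Let $\cT_\gamma$ be the set of $U\in\cU$ for which there are $O_0$ and a sequence $(h_j)$ in $H$ such that $O_0h_jO_0\subseteq U$ for all $j$ and $(\pi(h_j))$ is $\tau^{(\gamma)}$-null. This family is closed under inverses. Observe that for a symmetric identity nbhd $O\in\cU$ and $h\in H$,
\begin{equation}\label{cell}
\pi(h)\in\cl_{\tau^{(\gamma)}}(\pi[O\cap H])\ \Longrightarrow\ hO^3\mbox{ contains a member of }\cT_\gamma.
\end{equation}
Indeed, choose $o_j\in O\cap H$ such that $(\pi(ho_j))$ is $\tau^{(\gamma)}$-null. Choose $V_0\in\cU$ with $h\in V_0\subseteq hO$, and $O_0\subseteq O$ with $O_0h\subseteq V_0$. Then $O_0ho_jO_0\subseteq V_0O^2\subseteq hO^3$, so $V_0O^2$ is as required.

We claim that $\cT_\gamma\subseteq\cS_f^{(\gamma)}$ for all $\gamma<\omega_1$. For $\gamma=0$ this holds because $h_j^{\pm1}\cdot f\to f$. The limit step is clear. Let $U\in\cT_{\gamma+1}$, with witnesses $O_0$ and $(h_j)$, and let $W$ be given. Choose a symmetric identity nbhd $O\in\cU$ with $O^6\subseteq W\cap O_0$. For large $j$, the element $h_j$ satisfies the hypothesis of \eqref{cell}. So there is $V\in\cT_\gamma\subseteq\cS_f^{(\gamma)}$ with $V\subseteq h_jO^3$. This $V$ is left $W$-small and $VO\subseteq U$. The same argument for $U^{-1}$ gives the right-handed requirement. So $U\in\cS_f^{(\gamma+1)}$, and the claim follows.

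By the claim and \eqref{stable}, every member of $\cT_\beta$ meets $\pi^{-1}[K_\tau]$. Hence \eqref{cell} gives
$$\cl_{\tau^{(\beta)}}(\pi[O\cap H])\subseteq\pi[O^3\cap H]+K_\tau$$
for every symmetric identity nbhd $O\in\cU$. Thus $\tau^{(\beta+1)}$ is exact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
One direction is Proposition~\ref{converse}. For the other, the closures of the terms of the derived series of the given group $G$ form a series $G=N_0\geq\dots\geq N_r=\{1\}$ of closed normal subgroups with abelian factors. Every subquotient of $N_i$ is a subquotient of $G$. So Proposition~\ref{extension} shows successively that $N_{r-1},\dots,N_0$ are tame.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
(i)$\Rightarrow$(iii) holds because the groups named in (iii) are not tame.

(iii)$\Rightarrow$(ii). An abelian subquotient $A$ of $G$ is pro-Lie by Lemma~\ref{prolie}. Write $A\cong\R^d\times D$ as in Theorem~\ref{HM}, and let $C$ be the identity component of $D$. Then $d$ is finite, since $\R^\omega$ has $\Z^\omega$ as a closed subgroup. The non-archimedean group $B=D/C$ is involved in $G$, so it satisfies $(*)$ by (iii) and Theorem~\ref{DG}.

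(ii)$\Rightarrow$(i) follows from Proposition~\ref{four} and Theorem~\ref{main3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
(i)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(ii). Fix $p$. The subgroups $(N_i\cap G_k)G_{k+1}/G_{k+1}$, $i\leq r$, form a normal series of $G_k/G_{k+1}$. By the Zassenhaus lemma its $i$-th factor is isomorphic to
$$(N_i\cap G_k)N_{i+1}\big/(N_i\cap G_{k+1})N_{i+1}.$$
Theorem~\ref{DG}, applied to each $N_i/N_{i+1}$, shows that for almost all $k$ none of these factors has $\Z$ or $\Z(p)^{<\omega}$ as a section. This property is preserved by extensions: if $\Delta$ is $\Z$ or $\Z(p)^{<\omega}$ and $\Delta_1\leq\Delta$, then $\Delta_1$ or $\Delta/\Delta_1$ is isomorphic to $\Delta$.

(ii)$\Rightarrow$(i). If $H/L$ is an abelian subquotient, the open subgroups $(H\cap G_k)L/L$ form a nbhd base at its identity. Their successive quotients are sections of the groups $G_k/G_{k+1}$. So $H/L$ satisfies $(*)$, and Theorem~\ref{main1} applies.
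\end{proof}

Clause (iii) of Theorem~\ref{main2} does not imply tameness without the TSI assumption. Let $q_0,q_1,\dots$ be distinct odd primes, and let $\Gamma=\bigoplus_n\Z(q_n)$ be discrete. Form $F=\Gamma\rtimes\Z(2)^\omega$, where the generator $\epsilon_n$ of the $n$-th coordinate acts as $-1$ on $\Z(q_n)$ and trivially on the other summands. If $e_n$ generates $\Z(q_n)$, then the elements $(e_n,\epsilon_n)$ are commuting involutions, and they generate a discrete copy of $\Z(2)^{<\omega}$. So the non-archimedean group $F^\omega$ is not tame. Yet it is an extension of the tame abelian group $\Gamma^\omega$ by a compact abelian group.

\section{Two families of non-tame groups}\label{sec:ex}

In this section we prove Theorem~\ref{main4}. Its last sentence follows from (a) and (b). Indeed, a shorter list would have a member involved in two of the groups, and that member would be a finite, hence tame, group of the class in question.

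All trees are nonempty. We write $\sigma i$ for the extension of a finite sequence $\sigma$ by $i$, and $\lh(\sigma)$ for its length. Both constructions use the following observation.

\begin{lemma}\label{flexible}
Let $\Omega\subseteq\omega^{<\omega}$ be a tree. For $\sigma\in\Omega$ let $X_\sigma$ be a Polish $G$-space with a point $a_\sigma$, and let $b\in X_\emptyset$. Call a subtree $T\subseteq\Omega$ {\em flexible} if some $g\in G$ satisfies $g\cdot a_\emptyset=b$ and $g\cdot a_\sigma=a_\sigma$ for all $\sigma\in\Omega\setminus T$. If $G$ is tame, then the set of flexible trees is Borel.
\end{lemma}

\begin{proof}
Add an isolated fixed point $*$ to each $X_\sigma$, and let $G$ act diagonally on the product. Let $x_T(\emptyset)=a_\emptyset$ and $y_T(\emptyset)=b$. For $\sigma\neq\emptyset$ let $x_T(\sigma)=y_T(\sigma)$ be $*$ if $\sigma\in T$, and $a_\sigma$ otherwise. The map $T\mapsto(x_T,y_T)$ is continuous, and $T$ is flexible exactly when $x_T$ and $y_T$ lie in the same orbit.
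\end{proof}

\subsection{Abelian groups}
Let $\T=\R/\Z$, and let $|\theta|$ be the distance from $\theta\in\T$ to $0$. Fix integers $m_n\geq2$ with $m_{n+1}\geq m_n^{n+2}$. For integers $r\geq1$ put
$$\nu_r(\theta)=|\theta|+\sup_n\,m_{n+1}^{1-1/r}|m_n\theta|,$$
and let $S=\{\theta\in\T:\nu_r(\theta)<\infty\mbox{ for all }r\}$, with the group topology given by the $\nu_r$. This is a variant of the well-known characterized subgroups $\{\theta:m_n\theta\to0\}$ of the circle.

\begin{lemma}\label{circle}
$S$ is a nontrivial Polish group, and for all $\theta\in S$, $r\geq1$ and $j\in\omega$,
\begin{equation}\label{rigid}
\nu_r(m_j\theta)\leq2\,m_j^2\,m_{j+1}^{-1/(2r)}\,\nu_{2r}(\theta).
\end{equation}
\end{lemma}

\begin{proof}
Each $\nu_r$ is subadditive, is lower semicontinuous on $\T$, and dominates $|\cdot|$. So $S$ is complete. For all $n$ we have
\begin{equation}\label{tail}
m_{n+1}^{1-1/r}|m_n\theta|\leq m_{n+1}^{-1/(2r)}\nu_{2r}(\theta).
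\end{equation}
Hence on each $\nu_{2r}$-bounded set the topology given by $\nu_r$ is that of $\T$. It follows that $S$ is separable for each $\nu_r$, and so it is Polish.

Let $t_0=1/m_0$, and let $t_{n+1}$ be a multiple of $1/m_{n+1}$ nearest to $t_n$. Then $t=\lim t_n$ satisfies $|t-t_n|\leq1/m_{n+1}$. So $0<t<1$, and the image $\theta$ of $t$ in $\T$ satisfies $|m_n\theta|\leq m_n/m_{n+1}$. Since $m_nm_{n+1}^{-1/r}\to0$ for each $r$, $\theta$ is a nonzero element of $S$.

For \eqref{rigid}, put $c=m_j^2m_{j+1}^{-1/(2r)}\nu_{2r}(\theta)$. By \eqref{tail}, $m_j^2|m_j\theta|\leq c$. This bounds $|m_j\theta|$, and also $m_{n+1}^{1-1/r}|m_nm_j\theta|$ when $n<j$. When $n\geq j$, \eqref{tail} gives
$$m_{n+1}^{1-1/r}|m_nm_j\theta|\leq m_j\,m_{n+1}^{-1/(2r)}\nu_{2r}(\theta)\leq c.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main4} {\rm (a)}]
Consider the functions $f:\omega^{<\omega}\to S$ for which all the quantities
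$$\nu_{n,r}(f)=\sum_{\lh(\sigma)=n}\nu_r(f(\sigma))$$
are finite. With the topology given by the $\nu_{n,r}$ they form a Polish group, namely a countable product of $\ell^1$-sums of copies of $S$. Let $G$ be the closed subgroup defined by the equations
$$f(\sigma)=\sum_{i\in\omega}f(\sigma i),\qquad\sigma\in\omega^{<\omega}.$$

We apply Lemma~\ref{flexible} with $\Omega=\omega^{<\omega}$. Let $X_\sigma=S$, with $f$ acting as translation by $f(\sigma)$. Let $a_\sigma=0$, and let $b\in S$ be nonzero. A tree $T$ is flexible exactly when some $f\in G$ vanishes off $T$ and has $f(\emptyset)=b$. If such an $f$ exists, then every node at which $f$ is nonzero has an immediate extension at which $f$ is nonzero, so $T$ is illfounded. Conversely, if $T$ has an infinite branch, let $f$ be $b$ on the initial segments of the branch and $0$ elsewhere. So the flexible trees are the illfounded ones, and $G$ is not tame.

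By \eqref{rigid}, $m_jf\to0$ as $j\to\infty$, for every $f\in G$. This property passes to closed subgroups and to continuous homomorphic images. Thus
\begin{equation}\label{law}
m_jx\to0\mbox{ for every element $x$ of every group involved in $G$.}
\end{equation}

Now choose multiples $k_n\geq 3$ of $n!$ with $k_{n+1}-1\geq(k_n+1)^{n+2}$. For $s\in\{-1,1\}^\omega$ let $G^s$ be the group built from $m_n=k_n+s(n)$. In $\Z(p)$ we have $m_jx=\pm x$ for $j\geq p$, so by \eqref{law} $G^s$ does not involve $\Z(p)$. Suppose $s$ and $s'$ differ infinitely often, and let $x$ belong to a group involved in both $G^s$ and $G^{s'}$. Subtracting the two instances of \eqref{law} gives $2x=0$. Since $m_j$ is odd for $j\geq2$, \eqref{law} then gives $x=0$. Finally, there are $2^{\aleph_0}$ sequences any two of which differ infinitely often.
\end{proof}

\subsection{Non-archimedean groups}
The second construction exploits the failure of $p$-compactness under extensions, which was discovered by Hjorth. Here the extensions are iterated along a tree.

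Let $\Omega$ be the tree of strictly increasing finite sequences of natural numbers. Given an infinite set $\Pi$ of primes, choose distinct $q_\sigma\in\Pi$ for $\sigma\in\Omega$. Define finite abelian groups $X_\sigma$ and points $a_\sigma\in X_\sigma$ by
$$X_\emptyset=\Z(q_\emptyset),\quad a_\emptyset=0,\qquad X_{\sigma i}=\Z(q_{\sigma i})^{X_\sigma},\quad a_{\sigma i}=\delta_{a_\sigma},$$
where $\delta_a$ is the indicator function of $\{a\}$. A permutation $h$ of the set $X_\sigma$ induces the automorphism $h_*:f\mapsto f\circ h^{-1}$ of $X_{\sigma i}$, and $h_*\delta_a=\delta_{h(a)}$.

A family $(v_\sigma)\in\prod_\sigma X_\sigma$ determines a family $g=(g_\sigma)$ of permutations of the sets $X_\sigma$ by
$$g_\emptyset(x)=x+v_\emptyset,\qquad g_{\sigma i}(f)=(g_\sigma)_*f+v_{\sigma i}.$$
Let $G^\Pi$ consist of those $g$ for which, for every $n$, only finitely many $\sigma$ of length $n$ have $v_\sigma\neq0$. It is a group under coordinatewise composition, since the family belonging to $gg'$ has $\sigma i$-coordinate $v_{\sigma i}+(g_\sigma)_*v'_{\sigma i}$. The subgroups
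$$G_n=\{g\in G^\Pi:g_\sigma=\mathrm{id}\mbox{ whenever }\lh(\sigma)<n\}$$
are normal, and
\begin{equation}\label{levels}
G_n/G_{n+1}\cong\bigoplus_{\lh(\sigma)=n}X_\sigma.
\end{equation}
The finiteness requirement concerns each level separately, so $G^\Pi$ is the inverse limit of the countable solvable groups $G^\Pi/G_n$. With this topology it is a Polish group, and it acts continuously on each $X_\sigma$.

\begin{lemma}\label{wreath}
$G^\Pi$ is not tame.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{flexible} with $b=1\in X_\emptyset$. For a tree $T\subseteq\omega^{<\omega}$, let $T^*$ be the tree of all $\sigma\in\Omega$ that pointwise dominate some element of $T$ of the same length. The map $T\mapsto T^*$ is continuous. So it suffices to show that $T^*$ is flexible if and only if $T$ is illfounded.

Suppose $g$ witnesses that $T^*$ is flexible. The set $R=\{\sigma\in\Omega:g_\sigma(a_\sigma)\neq a_\sigma\}$ contains $\emptyset$ and is contained in $T^*$. If $\sigma\in R$, then for almost all $i$ we have $v_{\sigma i}=0$, and hence
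$$g_{\sigma i}(a_{\sigma i})=\delta_{g_\sigma(a_\sigma)}\neq a_{\sigma i}.$$
So $T^*$ has an infinite branch. By K\"onig's lemma, so does $T$.

Conversely, let $c$ be an infinite branch of $T$, and let
$$R=\{\sigma\in\Omega:\sigma(j)\geq c(j)\mbox{ for all }j<\lh(\sigma)\}.$$
This is a subtree of $T^*$. Define $(v_\sigma)$ and $(g_\sigma)$ by recursion. Put $v_\emptyset=1$, put $v_{\sigma i}=0$ if $\sigma i\in R$, and put $v_{\sigma i}=a_{\sigma i}-(g_\sigma)_*a_{\sigma i}$ if $\sigma i\notin R$. Then $g_\emptyset(a_\emptyset)=b$, and $g_\sigma(a_\sigma)=a_\sigma$ for all $\sigma\notin R$. In particular, if $\sigma\notin R$ then $v_{\sigma i}=0$ for all $i$. So $v_{\sigma i}\neq0$ implies that $\sigma\in R$ and $\sigma i\notin R$, whence $i<c(\lh(\sigma))$. There are only finitely many increasing sequences of a given length whose last entry is below a given bound. Thus $g\in G^\Pi$, and $T^*$ is flexible.
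\end{proof}

\begin{proof}[Proof of Theorem~\ref{main4} {\rm (b)}]
Let $\Delta$ be a discrete group involved in $G^\Pi$. Then $\Delta$ is a section of some $G^\Pi/G_n$. So it has a finite normal series whose $k$-th factor is a section of $\bigoplus_{\lh(\sigma)=k}X_\sigma$. Hence $\Delta$ is torsion, and every prime dividing the order of one of its elements is in $\Pi$. If these primes all lie in a finite set $F$, then, as the $q_\sigma$ are distinct,
\begin{equation}\label{order}
|\Delta|\leq\prod_{q_\sigma\in F}|X_\sigma|<\infty.
\end{equation}
In particular $\Delta$ is neither $\Z$ nor $\Z(p)^{<\omega}$.

Now let $\Pi$ range over an almost disjoint family of $2^{\aleph_0}$ infinite sets of primes. A group involved in both $G^\Pi$ and $G^{\Pi'}$, where $\Pi\neq\Pi'$, is the inverse limit of its discrete quotients. These have bounded order by \eqref{order} with $F=\Pi\cap\Pi'$. So the group is finite.
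\end{proof}

\section{Other remarks and open problems}\label{sec:rem}

Ding and Gao asked whether their Lemma 4.6 holds for non-archimedean TSI groups \cite[Section 8]{DG}. By their Proposition 3.3, this asks whether a closed subgroup $G$ of a product of countable discrete groups must be tame if, for each $p$, almost all $G_n/G_{n+1}$ are $p$-compact. Here $G_n$ consists of the elements whose first $n$ coordinates are trivial. Embed $G^\Pi$ in $\prod_nG^\Pi/G_{n+1}$. Then Lemma~\ref{wreath} and \eqref{levels} give a negative answer.

\begin{corollary}
There is a non-tame closed subgroup $G$ of a product of countable discrete groups such that every $G_n/G_{n+1}$ is abelian and is $p$-compact for every prime $p$.
\end{corollary}

Their Questions 8.1 and 8.2 have positive answers, by a short argument that does not depend on the rest of this paper.

\begin{proposition}
Every tame non-archimedean abelian Polish group is isomorphic to a closed subgroup of a tame product of countable discrete abelian groups. There is a tame non-archimedean abelian Polish group that contains all such groups as closed subgroups.
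\end{proposition}

\begin{proof}
Let $B=B_0\geq B_1\geq\cdots$ witness $(*)$, and let $D_k$ be the divisible hull of $B_k/B_{k+1}$. It is countable, it is torsion if $B_k/B_{k+1}$ is, and it has the same elements of prime order as $B_k/B_{k+1}$. So $\prod_kD_k$ is tame by Theorem~\ref{DG}. By divisibility the map $B_k\to D_k$ extends to a homomorphism $\varphi_k:B\to D_k$. By induction $\bigcap_{j<k}\ker\varphi_j=B_k$. Hence $(\varphi_k)$ is a topological embedding of $B$ into $\prod_kD_k$, and its image is closed because $B$ is complete. For the second statement, \cite[Proposition 7.2]{DG} provides a tame product of countable abelian groups in which all such tame products embed as closed subgroups.
\end{proof}

Theorem~\ref{main3} requires a common bound on heights. In the setting of Theorem~\ref{main1} this is automatic, by Proposition~\ref{four}. We have not been able to remove the requirement in general.

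\begin{question}
Is a solvable Polish group tame whenever all of its abelian subquotients are tame?
\end{question}

Finally, we have no characterization of tameness for arbitrary non-archimedean Polish groups. Theorem~\ref{main4} excludes a short list of forbidden subquotients, but it leaves room for a criterion of another kind. The following is a test question.

\begin{question}
Is the set of tame closed subgroups of $S_\infty$ coanalytic in the Effros Borel space?
\end{question}

\begin{thebibliography}{99}

\bibitem{AS} S. Allison and A. Shani, {\em Actions of tame abelian product groups}, arXiv:2105.05144.

\bibitem{BK} H. Becker and A. S. Kechris, {\em The Descriptive Set Theory of Polish Group Actions}, London Math. Soc. Lecture Note Ser. 232, Cambridge University Press, 1996.

\bibitem{DG} L. Ding and S. Gao, {\em Non-archimedean abelian Polish groups and their actions}, Adv. Math. 307 (2017), 312--343; arXiv:1512.07677.

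\bibitem{Dr} O. Drucker, {\em Hjorth analysis of general Polish group actions}, arXiv:1512.06369.

\bibitem{FS} I. Farah and S. Solecki, {\em Borel subgroups of Polish groups}, Adv. Math. 199 (2006), 499--541.

\bibitem{GK} S. Gao and A. S. Kechris, {\em On the classification of Polish metric spaces up to isometry}, Mem. Amer. Math. Soc. 161 (2003), no. 766.

\bibitem{HM} K. H. Hofmann and S. A. Morris, {\em The Lie Theory of Connected Pro-Lie Groups}, European Mathematical Society, 2007.

\bibitem{Ke} A. S. Kechris, {\em Classical Descriptive Set Theory}, Grad. Texts in Math. 156, Springer, 1995.

\bibitem{KS} A. Kwiatkowska and S. Solecki, {\em Spatial models of Boolean actions and groups of isometries}, Ergodic Theory Dynam. Systems 31 (2011), 405--421.

\bibitem{Ma} M. Malicki, {\em Abelian pro-countable groups and non-Borel orbit equivalence relations}, arXiv:1405.6291.

\bibitem{So1} S. Solecki, {\em Equivalence relations induced by actions of Polish groups}, Trans. Amer. Math. Soc. 347 (1995), 4765--4777.

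\bibitem{So2} S. Solecki, {\em Polish group topologies}, in: Sets and Proofs (Leeds, 1997), London Math. Soc. Lecture Note Ser. 258, Cambridge University Press, 1999.

\bibitem{So3} S. Solecki, {\em Actions of non-compact and non-locally compact Polish groups}, J. Symbolic Logic 65 (2000), 1881--1894.

\end{thebibliography}

\end{document}
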